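\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\uint}{{[0,1]}}
\newcommand{\half}{{[0,\frac12]}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\lpo}{\mathrm{LPO}}
\newcommand{\llpo}{\mathrm{LLPO}}
\newcommand{\aouc}{\mathrm{AoUC}_\uint}
\newcommand{\zouc}{\mathrm{ZoUC}}
\newcommand{\rDiv}{\mathrm{rDiv}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\nleqW}{\nleq_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}

\title{Dividing by zero -- why not all at once?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Robust division asks for a solution in the unit interval of $bx=a$, where $0\leq a\leq b$ and $b$ may vanish. Its Weihrauch degree is that of all-or-unique choice $\aouc$. Kihara and Pauly showed that consecutive calls to this problem cannot be replaced by concurrent ones: $\llpo\star\aouc\nleqW\aouc^k$ for every $k$. Their proof is a construction in stages combined with the recursion theorem.

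This note gives a short direct proof. We consider the task of choosing a point from a closed subset of $\uint$ that contains $0$ or is a singleton. Two consecutive calls solve it. That concurrent calls do not follows by halving the interval and passing to a convergent subsequence. The argument covers continuous reductions as well.
\end{abstract}

\section{Introduction}

\emph{If nothing speaks against zero, answer zero.} This is a reasonable way to solve $bx=a$ for real numbers $0\leq a\leq b$: either $x=0$ works, or there is exactly one solution and we can calculate it. An algorithm cannot follow the advice, because it sees only approximations of $a$ and $b$, and an objection to $0$ may turn up arbitrarily late. Finding a solution in $\uint$ is the non-computable problem of \emph{robust division} from \cite{nash}. The solution set is the whole interval or a single point, and choosing from a set of this kind is called \emph{all-or-unique choice}, $\aouc$.

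Suppose that we have an oracle for this problem. Can we always hand in all our questions at once? \name{Kihara} and \name{Pauly} \cite{kp} showed that we cannot. By their main theorem, one call to $\aouc$ followed by one binary choice is already beyond any finite number of concurrent calls:
\[\llpo\star\aouc\nleqW\aouc^k\qquad\text{for all }k\in\mathbb{N}.\]
They enumerate all potential opponents, each consisting of $k$ partial computable trees and two functionals. Against each opponent they build in stages a tree and a continuous family of binary choices, forcing the opposing trees to collapse one after another. The recursion theorem then turns this strategy into a separation. The method is developed further in \cite{kp2}. We are not aware of a different proof of the theorem in the literature.

In this note we prove the theorem by taking the advice above as the definition of a problem. An instance of \emph{zero-or-unique choice} is a closed subset of $\uint$ that contains $0$ or is a singleton. A call to $\aouc$ supplies an alternative to $0$, and a binary choice decides between the two candidates. On the other hand, every instance can be scaled down into $\half$. A reduction with the least possible number of concurrent calls therefore cannot afford to spend one of them when the input shrinks from $\uint$ to $\half$, and a single limit turns this into a contradiction. No strategy has to be constructed or verified, and the recursion theorem is not needed.

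The ingredients have precedents. That a query can collapse only once is also what drives the proof in \cite{kp}. Weakening an oracle by fixing a prefix of the input to a self-similar problem is the idea of the fractal absorption theorem of \name{Le Roux} and \name{Pauly} \cite[Section 2]{lp}, with fractals going back to \cite{bbp}. \name{Crook} and \name{Pauly} \cite{cp} argue in a similar way to separate $\aouc\times\llpo$ from polynomial root finding. Cluster points of oracle answers are used in the large radius principle of \cite{lp} and in the displacement principle of \name{Brattka}, \name{Le Roux}, \name{Miller} and \name{Pauly} \cite{blmp}. Our contribution is the intermediate problem, for which these two elementary ideas suffice. The proof of the theorem uses none of the results just mentioned.

\section{Background}

We collect the standard definitions, and refer to \cite{bgp} for a survey.

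\subsection*{Names for points and closed sets}

Names are infinite sequences over a countable alphabet, with the product topology. A name of $x\in\uint$ is a sequence of rationals $(a_j)_{j\in\mathbb{N}}$ with $|a_j-x|<2^{-j}$ for all $j$. A name of a closed set $A\subseteq\uint$ is a sequence of rational open intervals $(I_j)_{j\in\mathbb{N}}$, the empty interval being allowed, with $A=\uint\setminus\bigcup_j I_j$. Tuples are named by interleaving. Three familiar properties will be used.

\begin{enumerate}
\item[(N1)] \emph{If $w$ is a finite prefix of a name of $A$, and $q$ is a name of $B\subseteq A$, then $wq$ is a name of $B$.} The intervals in $w$ miss $A$, and hence miss $B$.

\item[(N2)] \emph{From a name of $\{x\}$ we can compute a name of $x$.} Search for a rational $a_j$ such that $(a_j-2^{-j},a_j+2^{-j})$ and finitely many of the listed intervals together cover $\uint$. The search succeeds by compactness.

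\item[(N3)] \emph{If $y_n\to y$ in $\uint^k$ and $r$ is a name of $y$, then the $y_n$ have names $r_n$ with $r_n\to r$.} A finite prefix of $r$ imposes finitely many strict inequalities, so it extends to a name of $y_n$ for all large $n$. Let $r_n$ extend the longest such prefix of length at most $n$.
\end{enumerate}

\subsection*{Reductions and products}

Let $f$ and $g$ be multivalued functions whose instances and solutions are given by names. A \emph{Weihrauch reduction} of $f$ to $g$ is a pair of partial computable maps $H,K$ with the following property. Whenever $p$ names an instance of $f$, then $H(p)$ names an instance of $g$, and for \emph{every} name $r$ of a solution to the latter, $K(p,r)$ names a solution to the former.\footnote{This agrees with the definition by realizers in \cite{kp}, since a realizer of $g$ may return any correct name at $H(p)$.} We write $f\leqW g$ if there is such a pair. In a \emph{continuous} reduction, $H$ and $K$ need only be continuous. Every Weihrauch reduction is a continuous one.

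The problem $g^k$ asks for solutions to $k$ instances of $g$. In a reduction to $g^k$ we call the $k$ instances named by $H(p)$ the \emph{queries} on input $p$. For $k=0$ there are no queries, and the only answer is the empty tuple. In $g^*$, the number $k$ is part of the instance. The compositional product $f\star g$ is the greatest degree of a composition $f'\circ g'$ with $f'\leqW f$ and $g'\leqW g$ (see \cite{bp}). All we use is that it lies above each such composition.

\subsection*{Choice principles}

Closed choice $\C_\uint$ receives a non-empty closed set $A\subseteq\uint$ and returns any point of $A$. Its restriction to singletons and the set $\uint$ itself is $\aouc$. We take $\llpo$ in its usual equivalent form $\C_{\{0,1\}}$: find an element of a non-empty subset of $\{0,1\}$, given an enumeration of its complement.

\section{Zero-or-unique choice}

\begin{definition}
Let $\zouc$ be the restriction of $\C_\uint$ to the sets $S$ with $0\in S$ or $|S|=1$.
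\end{definition}

\begin{proposition}
\label{prop:upper}
$\zouc\leqW\llpo\star\aouc$.
\begin{proof}
Given an instance $S$, let $A=\uint$ if $0\in S$, and $A=S$ otherwise. This is an instance of $\aouc$. To compute a name for it, write empty intervals until the name of $S$ lists an interval containing $0$, and then copy that name from its beginning.

A call to $\aouc$ returns some $x\in A$. Now $0\in S$ or $S=\{x\}$, so the set
\[B=\{i\in\{0,1\}\mid i\cdot x\in S\}\]
is non-empty. We can enumerate its complement, as $i\cdot x\notin S$ is semidecidable. A call to $\llpo$ returns some $i\in B$, and we output $i\cdot x$. Thus $\zouc$ is solved by the multivalued map $S\mapsto(S,x)$, which reduces to $\aouc$, followed by $(S,x)\mapsto i\cdot x$, which reduces to $\llpo$.
\end{proof}
\end{proposition}

\section{Concurrent calls do not suffice}

\begin{theorem}[\name{Kihara} and \name{Pauly} \cite{kp}]
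\label{theo:main}
$\llpo\star\aouc\nleqW\aouc^k$ for all $k\in\mathbb{N}$. There is not even a continuous reduction.
\begin{proof}
By Proposition \ref{prop:upper}, it is enough to show that $\zouc$ has no continuous reduction to any $\aouc^k$. Suppose that $(H,K)$ is one, with $k$ as small as possible.

\medskip\noindent
\emph{Step 1: On every name of a set containing $\half$, all queries are equal to $\uint$.}

Suppose that on such a name the $i$-th query is not $\uint$. Then $H$ lists an interval meeting $\uint$ for this query, and by continuity it does so on the basis of a finite prefix $w$ of the input. On every valid input beginning with $w$, the $i$-th query is thus a singleton, and by (N2) we can answer it without the oracle.

Given any instance $S$ of $\zouc$, compute a name $q$ of $\frac12S=\{\frac{x}{2}\mid x\in S\}$. This set is again an instance, and it lies in $\half$, so $wq$ is a name for it by (N1). Run the reduction on $wq$, answer the $i$-th query without the oracle, and double the output. We obtain a point of $S$ with $k-1$ queries, contrary to the choice of $k$.

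\medskip\noindent
\emph{Step 2: Passing to the limit.}

Fix a name $p$ of $\uint$. By (N1) there are names $p_n$ of $\half$ and names $q_n$ of $\{1\}$ with $p_n\to p$ and $q_n\to p$. Let $y_n\in\uint^k$ be a correct answer to the queries on $q_n$. Passing to a subsequence, we may assume that $y_n\to y\in\uint^k$. By (N3) there are names $r_n$ of $y_n$ converging to a name $r$ of $y$.

By Step 1, the point $y$ is a correct answer to the queries on $p$ and on every $p_n$. Hence $K$ outputs a point of the respective input set on each of the pairs $(q_n,r_n)$, $(p,r)$ and $(p_n,r)$. Writing $\kappa$ for the real number named by the output of $K$, we obtain from continuity that
\[1=\lim_{n\to\infty}\kappa(q_n,r_n)=\kappa(p,r)=\lim_{n\to\infty}\kappa(p_n,r)\leq\tfrac12,\]
which is absurd.
\end{proof}
\end{theorem}

The two corollaries drawn from the theorem in \cite{kp} follow in the same manner as there.

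\begin{corollary}
\label{corr:star}
$\zouc\nleqW\aouc^*$, and hence $\llpo\star\aouc\nleqW\aouc^*$. Both statements hold for continuous reductions, too.
\begin{proof}
On a name of $\uint$, a reduction of $\zouc$ to $\aouc^*$ announces its number $k$ of queries after reading some finite prefix $w$. By (N1), putting $w$ in front of every input gives a reduction of $\zouc$ to $\aouc^k$. The proof of Theorem \ref{theo:main} rules this out.
\end{proof}
\end{corollary}

To return to robust division $\rDiv$, we quote the elementary facts $\rDiv\equivW\aouc$ \cite[Proposition 8]{kp} and $\llpo\leqW\rDiv$ \cite{nash}. They serve only to restate the result.

\begin{corollary}
$\rDiv\star\rDiv\nleqW\rDiv^*$. In the terminology of \cite{kp}, robust division thus fails to be finitely concurrent.
\begin{proof}
Otherwise $\llpo\star\aouc\leqW\rDiv\star\rDiv\leqW\rDiv^*\equivW\aouc^*$, against Corollary \ref{corr:star}.
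\end{proof}
\end{corollary}

Finally, one call to $\lpo$, the test whether a binary sequence is constantly zero, decides whether $0\in S$. Together with (N2) this gives $\zouc\leqW\lpo$. So the gap between sequential and concurrent divisions is witnessed by a problem that a single zero test solves.

\begin{thebibliography}{9}

\bibitem{bbp}
V.~Brattka, M.~de Brecht and A.~Pauly.
Closed choice and a uniform low basis theorem.
\emph{Annals of Pure and Applied Logic} 163, 2012. arXiv:1002.2800.

\bibitem{bgp}
V.~Brattka, G.~Gherardi and A.~Pauly.
Weihrauch complexity in computable analysis.
In \emph{Handbook of Computability and Complexity in Analysis}, Springer, 2021. arXiv:1707.03202.

\bibitem{blmp}
V.~Brattka, S.~Le Roux, J.~S.~Miller and A.~Pauly.
Connected choice and the Brouwer fixed point theorem.
\emph{Journal of Mathematical Logic} 19, 2019. arXiv:1206.4809.

\bibitem{bp}
V.~Brattka and A.~Pauly.
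On the algebraic structure of Weihrauch degrees.
\emph{Logical Methods in Computer Science} 14(4), 2018. arXiv:1604.08348.

\bibitem{cp}
T.~Crook and A.~Pauly.
The Weihrauch degree of finding Nash equilibria in multiplayer games.
arXiv:2109.00972.

\bibitem{kp}
T.~Kihara and A.~Pauly.
Dividing by zero -- how bad is it, really?
In \emph{MFCS 2016}, LIPIcs 58, 58:1--58:14, 2016. arXiv:1606.04126.

\bibitem{kp2}
T.~Kihara and A.~Pauly.
Convex choice, finite choice and sorting.
arXiv:1905.03190.

\bibitem{lp}
S.~Le Roux and A.~Pauly.
Finite choice, convex choice and finding roots.
\emph{Logical Methods in Computer Science} 11(4:6), 2015. arXiv:1302.0380.

\bibitem{nash}
A.~Pauly.
How incomputable is finding Nash equilibria?
\emph{Journal of Universal Computer Science} 16(18), 2010.

\end{thebibliography}

\end{document}
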